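# Temporal coherence and loop lengths in multiphoton interference at arbitrary parametric gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-alternative interference of down-converted photon pairs is known to depend on two length parameters, and that of photon triplets on three. We determine the corresponding number for an arbitrary feed-forward setup. If $E$ beams connect $V$ elements, all time-integrated counting statistics depend on only $E-V+1$ loop lengths, for any photon number and gain, and even with pump depletion. For networks of pair sources we prove that this number is generically minimal when the pump is pulsed, and we find the smaller exact number for a monochromatic pump. We also derive a formula for coincidences of every order at arbitrary gain, with an error bound that is linear in the pump bandwidth and independent of all path lengths. In a double-pass setup, we show that the familiar product of a pump coherence function and a signal-idler coherence function persists beyond low gain if and only if the pump intensity is constant in time.

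---

Parametric down-conversion gives rise to many temporal interference effects, among them the Hong-Ou-Mandel (HOM) dip [1], Franson fringes [2], induced coherence [3], and frustrated pair creation [4]. Jha, O'Sullivan, Chan, and Boyd [5] gave these effects a common description. They reduced the six pump, signal, and idler path lengths of two alternatives to a path-length difference $\Delta L$ and a path-asymmetry-length difference $\Delta L'$. With the speed of light set to one, their coincidence rate is

$$
R_{AB}\propto 1+\mathrm{Re}\left[\gamma(\Delta L)\,\gamma'(\Delta L')\,e^{i(\omega_0\Delta L+\omega_d\Delta L'+\Delta\phi)}\right]. \tag{1}
$$

Here $\gamma$ and $\gamma'$ are the pump and signal-idler coherence functions, $\omega_0=\omega_s+\omega_i$ is the pump frequency, $\omega_d=(\omega_s-\omega_i)/2$, and $\Delta\phi$ is a constant phase. Kulkarni, Kumar, and Jha [6] extended Eq. (1) to general partially coherent pumps. Senapati, Kulkarni, and Jha [7] recently reduced the eight lengths of three-photon interference to three. These treatments all assume two alternatives, a single converted pump photon, and a narrowband pump.

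Outside that regime, coherence conditions are known for particular multicrystal layouts [8,9], and graphs have been used to describe multipair amplitudes [10]. High gain has been treated for two-crystal interferometers with a monochromatic pump [11], and for pulsed pumps through a narrowband approximation [12] or a factorization ansatz [13]. Full counting statistics can be written as Fredholm determinants [14]. To our knowledge, neither the number of length parameters of a general setup nor a general form of Eq. (1) with a controlled error has been established.

In this paper we obtain both. Theorem 1 constructs the parameters, Theorem 2 generalizes Eq. (1), Theorem 3 shows that no parameter can be dropped, and Theorem 4 decides when the product form survives at finite gain. The work is entirely theoretical.

We represent a setup by a finite directed graph $\mathcal G$ without directed cycles. Its $V$ vertices are the optical elements, and its $E$ edges are beams $e$ of optical length $l_e$. Vacuum inputs are not drawn. The only element without an incoming beam is the laser, which may emit any state. Every other element is *clock free*: delaying all of its inputs by some amount delays all of its outputs by the same amount. Beam splitters, absorbers, dispersive media, and crystals of any order and gain have this property. Detectors integrate over time, so a delay does not affect their outcomes. A coincidence circuit with a finite window can be included as a further clock-free element.

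The *loop length* of a closed walk in $\mathcal G$ is the sum of the $l_e$ along it, with a minus sign for each beam traversed against the light. To obtain a basis, choose one incoming beam at each element other than the laser. These $V-1$ beams form a tree. Let $D_v$ be the distance from the laser to $v$ along the tree. Each remaining beam $e$, running from $u$ to $v$, defines a loop length $L_e$, and there are $b$ of them:

$$
L_e=D_u+l_e-D_v,\qquad b=E-V+1. \tag{2}
$$

**Theorem 1.** *The joint distribution of all detector outcomes depends on the path lengths only through the $b$ loop lengths $L_e$.*

*Proof.* At each element $v$, advance all inputs by $D_v$ and delay all outputs by $D_v$. This changes nothing, because $D_v=0$ at the laser and every other element is clock free. The beam from $u$ to $v$ now has length $D_u+l_e-D_v$, which is zero on the tree and $L_e$ off it. ∎

This elementary argument is the one behind closure phases in radio interferometry [15]. Run in reverse, with delays that increase rapidly downstream, it shows that every set of values $L_e$ can be realized with positive lengths.

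The loop lengths are of two kinds. Let $\mathcal G'$ be the subgraph formed by the down-converted beams, with $E'$ edges, $V'$ vertices, and $C'$ connected components. It has

$$
b'=E'-V'+C' \tag{3}
$$

independent loop lengths, which we call *path-asymmetry lengths*. A change that keeps these fixed can be moved entirely onto the pump beams by the argument above. We call the remaining $b-b'$ parameters *path-length differences*.

For example, let $M$ sources share a pump and emit $N$ beams each, and let corresponding beams meet at $N$ combiners. Then $b=N(M-1)$ and $b'=(N-1)(M-1)$. For $M=2$, the cases $N=2$ and $N=3$ give the parameter counts of Refs. [5] and [7]. Those reductions are therefore exact at any gain and pump bandwidth.

We next calculate the counts for *pair networks*, which consist of pair-producing crystals, beam splitters, and detectors. The pump is classical and undepleted. Each beam is a single spatial mode and multiplies the field at detuning $\Omega$ from its carrier $\omega_e$ by $\eta_e e^{i(\omega_e+\Omega)l_e}$, where $|\eta_e|\le1$. Beam splitters have constant, nonzero coefficients and mix beams with the same carrier. Detector $d$ counts down-converted photons with spectral efficiency $0\le f_d(\Omega)\le1$.

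For each down-converted beam put $\psi_+(\Omega)=a(\Omega)$ and $\psi_-(\Omega)=a^\dagger(-\Omega)$. In crystal $j$, in the frame of the pump, the standard propagation equation is

$$
\partial_z\begin{pmatrix}\psi_{s+}\\ \psi_{i-}\end{pmatrix}
=\left[\begin{pmatrix}i\beta_s(\Omega)&0\\0&-i\beta_i(-\Omega)\end{pmatrix}+W_j\right]\begin{pmatrix}\psi_{s+}\\ \psi_{i-}\end{pmatrix},
\qquad
W_j=\begin{pmatrix}0&\chi_j\\ \chi_j^*&0\end{pmatrix}, \tag{4}
$$

together with the same equation with $s\leftrightarrow i$. Here $0\le z\le1$, and the real dispersion functions $\beta_{s,i}$ may differ between crystals. The coupling $\chi_j(t,z)$ is proportional to the local pump envelope and to an overall gain parameter $g$. Functions of $\Omega$ and of $t$ act by multiplication in frequency and in time, respectively, so they do not commute.

Let $T_j(z)$ propagate Eq. (4) from depth $z$ to the exit, and let $S_j$ propagate from that exit to the detectors. Write $\langle\psi\psi^\dagger\rangle=P+K$, where $P$ projects on the $+$ components, so that $K$ is the normally ordered covariance. Passive elements transform $K$ without adding a source term. Equation (4) adds the source term $W_jP+PW_j=W_j$. At the detectors, therefore,

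$$
K=\sum_j S_jQ_jS_j^\dagger,\qquad Q_j=\int_0^1T_j(z)W_j(z)T_j^\dagger(z)\,dz. \tag{5}
$$

The field is Gaussian, and Wick's theorem gives the factorial cumulants of the counts (compare Ref. [14]):

$$
\kappa_{d_1\dots d_k}=\frac12\sum_\pi \mathrm{Tr}\left[F_{d_1}K\,F_{d_{\pi(2)}}K\cdots F_{d_{\pi(k)}}K\right]. \tag{6}
$$

The sum runs over permutations of $2,\dots,k$. The operator $F_d$ selects the components $\psi_{d\pm}$ and multiplies them by $f_d(\pm\Omega)$. Thus $\kappa_A$ is the one-photon count, and $\kappa_{AB}$ is the coincidence count with accidentals removed. Detector labels may repeat. For a fluctuating pump, one forms the moments for each realization and then averages.

Now expand each $S_j$ and $S_j^\dagger$ into paths. Each $K$ becomes a finite sum of two-photon path diagrams, consisting of a *birth* crystal and two legs that run to detectors. A leg carries a label $\pm$, which flips when the leg passes between the signal and idler ports of a later crystal. The trace joins $k$ such diagrams into a *closed diagram* $w$, which is a labeled closed walk in $\mathcal G'$. Writing $X_w$ for its trace, we have the finite sum $\kappa=\frac12\sum_wX_w$.

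Reading the trace from right to left, we associate the following quantities with $w$:

- $\Lambda_w$ is its loop length, and $\lambda_r$ is the signed length accumulated up to its $r$th visit to a crystal.
- $c_w$ is the product of its transmissions, beam-splitter coefficients, and carrier phase factors. Hence $|c_w|\le1$.
- $F_w(\Omega)$ is the product of its $k$ detector efficiencies.
- $n_w$ is its number of crystal visits, with each birth counted twice.
- $M_r(t,\Omega)$ is the entry of $T_j(0)$, $T_j^\dagger(0)$, or $Q_j$ used at visit $r$, calculated with $t$ and $\Omega$ treated as numbers in Eq. (4). This requires solving only a $2\times2$ ordinary differential equation.

Finally, choose constants such that, for all crystals, depths, and detectors,

$$
|\chi_j|\le G,\qquad \int|\chi_j|^2dt\le Y,\qquad \int|\partial_t\chi_j|^2dt\le\Delta\omega_p^2\,Y,
$$

$$
\int f_d\,d\Omega\le B,\qquad |\beta_{s,i}'|\le\tau,\qquad |f_d'|\le\tau,\qquad \int|f_d'|\,d\Omega\le\tau B.
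$$

Physically, $G$ is the peak gain, $\Delta\omega_p$ is the rms pump bandwidth, and $\tau$ is the longest walk-off or filter response time. The number $N_0=YB/2\pi$ sets the scale of the low-gain count.

**Theorem 2.** *Define*

$$
I_w=c_w\iint\frac{dt\,d\Omega}{2\pi}\,e^{i\Omega\Lambda_w}F_w(\Omega)\prod_rM_r(t+\lambda_r,\Omega). \tag{7}
$$

*For every gain and all path lengths,*

$$
|X_w-I_w|\le |c_w|\,N_0\,\tau\Delta\omega_p\;n_w(n_w+k)\,\frac{\sinh(n_wG)}{G}. \tag{8}
$$

*If each $\lambda_r$ in Eq. (7) is shifted by at most $|\Lambda_w|$, the bound holds with an extra factor of 2.*

Replacing a trace by a phase-space integral is a classical idea [16]. What Eq. (8) adds is uniformity in the lengths: the delays may be much longer than the pump pulse.

*Proof.* The identity $\chi(t)e^{i\Omega l}=e^{i\Omega l}\chi(t+l)$ moves every delay to the left without error. This produces the factor $e^{i\Omega\Lambda_w}$ and the arguments $t+\lambda_r$.

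Expand each crystal operator in its Dyson series in $\chi$. Every factor $\chi$ flips the label, so only even orders $m\ge2$ occur. At order $m$ a transit has a depth-integration volume of at most $1/m!$, and a birth at most $2^m/m!$. The total volume at order $m$ is therefore at most $n_w^m/m!$. Apart from $c_w$, each integrand has the form

$$
\mathrm{Tr}\left[h\,e^{i\Omega\Lambda_w}\,p_m\chi_m\,p_{m-1}\chi_{m-1}\cdots p_1\chi_1\,p_0\,h\right]. \tag{9}
$$

Here $h=\sqrt{f_{d_1}(\pm\Omega)}$, and the $\chi_q$ are shifted couplings or their conjugates. The $p_q(\Omega)$ are products of dispersive phases and the other $k-1$ efficiencies. They satisfy $|p_q|\le1$ and $\sum_q\|p_q'\|_\infty\le(n_w+k)\tau$.

For functions $p(\Omega)$, $v(\Omega)$, and $y(t)$, the Hilbert-Schmidt norms obey

$$
\|p\,y\|_{\rm HS}=\frac{\|p\|_2\|y\|_2}{\sqrt{2\pi}},\qquad
\|[p,y]\,v\|_{\rm HS}\le\frac{\|p'\|_\infty\|\dot y\|_2\|v\|_2}{\sqrt{2\pi}}. \tag{10}
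$$

Both follow from Parseval's theorem, since the second operator has kernel $[p(\Omega)-p(\Omega')]\hat y(\Omega-\Omega')v(\Omega')$. Applying the first relation at both ends of (9) bounds that trace by $N_0G^{m-2}$. The series thus converges at every gain, uniformly in the lengths.

Put $y_q=\chi_q\cdots\chi_1$ and $v_q=p_q\cdots p_0h$. Induction gives

$$
p_{m-1}\chi_{m-1}\cdots p_1\chi_1p_0h
=y_{m-1}v_{m-1}+\sum_{q=1}^{m-1}\left(p_{m-1}\chi_{m-1}\cdots p_{q+1}\chi_{q+1}\right)[p_q,y_q]\,v_{q-1}.
$$

Inserted in (9), the first term gives exactly

$$
\frac1{2\pi}\int y_m\,dt\int e^{i\Omega\Lambda_w}h^2p_m\cdots p_0\,d\Omega. \tag{11}
$$

These are the Dyson terms for commuting $t$ and $\Omega$, so they sum to Eq. (7).

For the other terms we use $|\mathrm{Tr}\,AA'|\le\|A\|_{\rm HS}\|A'\|_{\rm HS}$ with $A=he^{i\Omega\Lambda_w}p_m\chi_m$. Since $\|\dot y_q\|_2\le qG^{q-1}\Delta\omega_p\sqrt Y$, Eq. (10) bounds the $q$th term by $q\|p_q'\|_\infty G^{m-2}\Delta\omega_pN_0$. Their sum is at most

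$$
m(n_w+k)\,\tau\Delta\omega_p\,N_0\,G^{m-2}. \tag{12}
$$

Multiplying by $n_w^m/m!$ and summing over even $m$ gives Eq. (8).

Shifts of size at most $|\Lambda_w|$ change the time integral in (11) by at most $m|\Lambda_w|G^{m-2}\Delta\omega_pY$. For $\Lambda_w\neq0$, integration by parts bounds the frequency integral by $(n_w+k)\tau B/|\Lambda_w|$. The additional error is therefore again bounded by (12). ∎

For a continuous pump, we switch it on for a long time and divide by that time. Theorem 2 then applies to rates, and for a monochromatic pump the error in the rates vanishes. Two limiting cases connect Eq. (7) with Eq. (1). In both we neglect reshaping of the pump inside the crystals.

*Case* I. At the lowest contributing order in the gain, each $M_r$ is a function of $t$ times a function of $\Omega$. Every closed diagram is then a pump correlation function multiplied by a function of the single asymmetry length $\Lambda_w$.

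For two biphoton alternatives, let $\Delta l_p$, $\Delta l_s$, and $\Delta l_i$ be the differences between their path lengths. The interference diagram has $\Lambda_w=\Delta l_s-\Delta l_i=\Delta L'$. Its two pump arguments differ by $\Delta L-\Delta L'/2$, where $\Delta L=\Delta l_p+(\Delta l_s+\Delta l_i)/2$. The last sentence of Theorem 2 allows us to replace this difference by $\Delta L$. We recover Eq. (1), now with a bound on the narrowband approximation.

*Case* II. Suppose the pump at each crystal has constant intensity and a fluctuating phase $\theta_j(t)$. By Eq. (4), $M_r$ depends on $t$ only through a factor $e^{i\sigma_r\theta_j(t)}$, where $\sigma_r=0$ for a diagonal entry and $\sigma_r=\pm1$ otherwise. At every gain, the rate associated with $I_w$ is then $c_w\gamma_w\gamma_w'(\Lambda_w)$. Here

$$
\gamma_w=\Big\langle\exp\Big[i\sum_r\sigma_r\theta_{j_r}(t+\lambda_r)\Big]\Big\rangle \tag{13}
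$$

is a time average that does not depend on the gain, and $\gamma'_w$ is the remaining frequency integral.

Theorem 1 leaves open whether a further symmetry makes some loop lengths unobservable. To settle this, we exclude beams that play no role. We assume that every crystal has a pump input and both down-converted outputs, that every pump beam leads to a crystal, and that every down-converted beam leads to a detector.

We also assume that $f_d(0)>0$, that $f_d$ has compact support at positive optical frequencies, and that each crystal has a nonzero lowest-order pair amplitude at the carriers. In Theorem 3, a *pulse* has a continuous spectrum, with compact support at positive frequencies, that is nonzero at $\omega_0$. It need not be narrowband.

**Theorem 3.** *For each such network, the following statements hold for almost all transmissions $\eta_e$ and then for all $g$ outside a discrete set.*

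*(a) With a pulsed pump, the cumulants of orders one and two cannot be expressed through fewer than $b$ linear combinations of the lengths.*

*(b) With a monochromatic pump, and with the carrier phases absorbed into the $\eta_e$ and held fixed, the cumulant rates of all orders can be expressed through $b'$ linear combinations of the lengths and through no fewer.*

*Proof of (a).* Choose the tree so that it reaches each crystal through its pump beam. Fix a beam $e$ off the tree, ending at $v$. Keep open only $e$, the tree paths to its two ends, and one route from $v$ to a detector $d$. If $v$ is a crystal, let the route leave by the port conjugate to the one that $e$ enters. Block all other beams by setting their transmissions to zero.

One loop remains, of length $L_e$. Let $J(\Omega,\Omega')$ denote the lowest-order pair amplitude of a crystal and $\bar n(\Omega)$ its one-photon spectrum. There are four possibilities.

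1. The element $v$ recombines the pump, or two parts of one crystal output. At order $g^2$, $\kappa_d$ shows ordinary Mach-Zehnder fringes, with an envelope whose spectrum is nonzero at the carrier.
2. The element $v$ mixes the signal and idler of one crystal. At order $g^2$, $\kappa_{dd}$ contains the HOM exchange term.
3. The element $v$ mixes beams from two different crystals. At order $g^4$, $\kappa_{dd}$ contains the exchange term for independent sources [17].
4. The element $v$ is a crystal seeded by an earlier one. At order $g^4$, $\kappa_d$ contains a stimulated-emission term.

In the last three situations, the dependence on $L_e$ at the stated order is

$$
\mathrm{Re}\iint A(\Omega,\Omega')\,e^{i(\Omega-\Omega')L_e}\,d\Omega\,d\Omega',
$$

with $A$ continuous and compactly supported. Up to positive constants, Eqs. (5) and (6) give the diagonal $A(\Omega,\Omega)$ as, respectively,

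$$
f_d^2\,|J(\Omega,\Omega)|^2,\qquad f_d^2\,\bar n_1\bar n_2,\qquad \bar n_1(\Omega)\int f_d(\Omega'')\,|J_2(\Omega,\Omega'')|^2d\Omega''.
$$

Each has a positive integral over $\Omega$. The $L_e$-dependent term is thus the Fourier transform of a continuous integrable function that is positive at the origin. It is nonzero and decays at infinity, so it is not constant.

Call the cumulant just selected $R$, and restore arbitrary transmissions. Average $R$ over the other $b-1$ loop lengths in a cube whose side tends to infinity, and call the result $\bar R(L_e)$. The limit exists because each Dyson term is an absolutely convergent superposition of plane waves in the lengths, and the series converges uniformly.

The average is an entire function of $g$ whose coefficients are polynomials in the transmissions and their conjugates. The blocked setting shows that, for some two values of $L_e$, the difference of the averages has a coefficient that is not the zero polynomial. Hence $\bar R$ is nonconstant for almost all transmissions and all but isolated $g$. This holds simultaneously for the $b$ choices of $e$.

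If fewer than $b$ combinations sufficed, the cumulants would be invariant under $L_e\to L_e+sx_e$ for all real $s$ and some nonzero vector $x$. Averaging gives $\bar R(L_e+sx_e)=\bar R(L_e)$. This forces $x_e=0$ for every $e$, a contradiction. ∎

*Proof of (b).* Each rate is now exactly a finite sum of terms $\int\rho_w(\Omega)e^{i\Omega\Lambda_w}d\Omega$, with continuous integrable $\rho_w$ independent of the lengths. This proves that $b'$ combinations suffice.

Let $C$ be a simple loop in $\mathcal G'$, of length $\Lambda_C$. Collect the terms of a cumulant for which the linear form $\Lambda_w$ is a nonzero multiple of $\Lambda_C$. Call $C$ *visible* if, for some cumulant, their sum is not identically zero.

This sum can be isolated by sending the lengths to infinity in a generic direction with $\Lambda_C$ fixed, since all other nonconstant terms then vanish by the Riemann-Lebesgue lemma. The sum itself decays as $|\Lambda_C|\to\infty$. Any direction of invariance must therefore preserve the length of every visible loop. As in part (a), a loop that is visible for one setting is visible generically. It remains to show that such loops span all loop lengths of $\mathcal G'$.

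Call an element of $C$ a *sink* if both of its beams on $C$ enter it, and a *source* if both leave it. A loop has equally many sinks and sources, and at least one of each. Attach to each sink a route downstream to a detector. Attach to each source that is a beam splitter a route upstream to the first crystal.

If a route returns to $C$, or two routes meet, we obtain a chord of $C$ of one of two kinds:

- a directed path starting at a sink, or two directed paths that start at distinct sinks and merge;
- the same with all directions reversed and sources in place of sinks.

The chord splits $C$ into two loops whose lengths add to $\Lambda_C$. For the first kind, a sink at which the chord starts is a sink of neither new loop. A single path removes one sink and adds at most one at its end. Two merging paths remove two sinks and add two. The new loops together thus have no more sinks than $C$, so each has strictly fewer. The second kind is treated by counting sources. By induction, the loops whose attached routes neither meet nor return span all loop lengths.

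Take such a loop, with $k$ sinks. Pump every crystal along the tree, and block all down-converted beams outside the loop and its routes. A diagram can cross a sink only by visiting that sink's detector. It can cross a source only by a birth at that source or at the crystal feeding it.

Suppose one circuit of $C$ flips the label an even number of times. In the cumulant containing each of the $k$ detectors once, the diagram that winds around $C$ is unique up to reversal of its direction or of all its labels. Each reversal conjugates its value. The winding terms therefore sum to $\mathrm{Re}\int\rho(\Omega)e^{i\Omega\Lambda_C}d\Omega$, where $\rho(0)$ is a product of factors that are nonzero for small $g>0$. The phase of one transmission on $C$ can be chosen to make $\rho(0)>0$, so $C$ is visible.

If the number of flips is odd, no diagram winds an odd number of times. Use each detector twice. The only winding diagrams then make two circuits with opposite labels, whose factors are complex conjugates at $\Omega=0$. Again $\rho(0)>0$, and $C$ is visible. ∎

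With a pulsed pump, singles and twofold coincidences thus reveal every parameter. With a monochromatic pump, arbitrarily high orders can be needed. To see this, arrange $2N\ge4$ identical, equally pumped crystals in a ring. Combine the signals of crystals $j$ and $j+1$ for odd $j$, and their idlers for even $j$. Use lossless beams and balanced beam splitters, with one detector behind each splitter.

This setup has $b=2N$ and $b'=1$. Its asymmetry length is $\Lambda=\sum_j(-1)^{j+1}(l_{sj}-l_{ij})$. Only neighboring detectors are correlated, so the cumulant of all $2N$ detectors contains just four diagrams, each with $|c_w|=2^{-2N}$. The off-diagonal entry of $Q_j$ has squared modulus $\bar n(1+\bar n)$, where $\bar n(\Omega)$ is now the signal photon number per mode at the actual gain. For a monochromatic pump the rate is therefore exactly

$$
2^{1-2N}\int\frac{d\Omega}{2\pi}\left[f_s(\Omega)f_i(-\Omega)\,\bar n(1+\bar n)\right]^N\cos(\Omega\Lambda+\Phi), \tag{14}
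$$

where $\Phi$ collects the constant and carrier phases.

At fixed $\Phi$, Eq. (14) is a HOM-like profile in $\Lambda$, although no signal is mixed with an idler. No cumulant that omits a detector depends on $\Lambda$, at any gain. This is a path-length counterpart of the collective phases of Ref. [18]. For $N=2$ it gives the temporal envelope for four-crystal interference of the type considered in Ref. [10].

We now turn to the double-pass setup of Refs. [4,5]. The pump, signal, and idler travel lengths $l_p$, $l_s$, and $l_i$ between two passes through a uniform crystal. The two loop lengths are $\Delta L=(l_s+l_i)/2-l_p$ and $\Delta L'=l_s-l_i$. We neglect loss and reshaping of the pump.

Let $I=|\chi(t)|^2$, $\delta=\beta_s(\Omega)+\beta_i(-\Omega)$, and $\xi^2=I-\delta^2/4$. With $t$ and $\Omega$ treated as numbers, $Q$ has diagonal entries $\bar n$ and upper off-diagonal entry $\chi\mu$, where

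$$
\bar n=I\,\frac{\sinh^2\xi}{\xi^2},\qquad
\mu(I,\delta)=\frac{\sinh\xi}{\xi}\left(\cosh\xi+\frac{i\delta}{2}\frac{\sinh\xi}{\xi}\right). \tag{15}
$$

Within the error of Theorem 2, the one-photon count at the signal detector is

$$
\begin{aligned}
\kappa_A\simeq{}&\int\frac{d\Omega}{2\pi}f_A\Big\langle\bar n(t)\Big[1+|\eta_s|^2+|\eta_s|^2\,\bar n\big(t+\Delta L+\tfrac{\Delta L'}2\big)+|\eta_i|^2\,\bar n\big(t+\Delta L-\tfrac{\Delta L'}2\big)\Big]\Big\rangle\\
&+2|\eta_s\eta_i|\,\mathrm{Re}\left[\Gamma(\Delta L,\Delta L')\,e^{i(\omega_0\Delta L+\omega_d\Delta L'+\Delta\phi)}\right],
\end{aligned} \tag{16}
$$

with

$$
\Gamma=\int\frac{d\Omega}{2\pi}f_A\,e^{i\Omega\Delta L'}H\big(\Delta L,\delta(\Omega)\big),\qquad
H(\Delta L,\delta)=\big\langle\chi\tilde\chi^*\,\mu(I,\delta)\,\mu(\tilde I,\delta)\big\rangle. \tag{17}
$$

A tilde denotes evaluation at $t+\Delta L$. The brackets denote the time integral for a pump of finite energy, and the time average for a stationary ergodic pump. For a monochromatic pump and $|\eta_s|=1$, the integrand reduces to the signal spectrum of Ref. [11].

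The function $\Gamma$ replaces the product $\gamma\gamma'$ of Eq. (1). At lowest order it factorizes for every pump, in agreement with Ref. [6]. At finite gain it does so only in Case II.

**Theorem 4.** *Let the pump be nonzero and bounded, with finite rms bandwidth, and either of finite energy or stationary and ergodic. Suppose $\delta(\Omega)$ is nonconstant on an interval where $f_A>0$. Then $\Gamma$ is a function of $\Delta L$ times a function of $\Delta L'$ throughout an interval of gains if and only if $I(t)$ is constant.*

*Proof.* Let $\gamma(\Delta L)=\langle\chi\tilde\chi^*\rangle/\langle I\rangle$. If $I$ is constant, then $H=\gamma I\mu^2$, and $\Gamma$ factorizes.

Conversely, suppose that $\Gamma$ factorizes. Fix $\Delta L$ and set $Z(\delta)=H(\Delta L,\delta)-\gamma H(0,\delta)$. Fourier inversion in $\Delta L'$ gives

$$
Z(\delta)\,H(0,\delta')=Z(\delta')\,H(0,\delta)
$$

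on intervals of $\delta$, $\delta'$, and $g$. Both sides are entire in these variables, so the identity holds everywhere.

Expand $\mu=\mu_0+\mu_1I+\mu_2I^2+\cdots$. The leading term of $H(0,\delta)$ is $\langle I\rangle\mu_0^2$. The lowest nonvanishing order of $Z$ in $g$ must therefore be proportional to $\mu_0^2(\delta)$.

For a polynomial $U$, write $\{U\}=\langle\chi\tilde\chi^*U(I,\tilde I)\rangle-\gamma\langle I\,U(I,I)\rangle$. Since $\{1\}=0$,

$$
Z=\{I+\tilde I\}\,\mu_0\mu_1+\{I^2+\tilde I^2\}\,\mu_0\mu_2+\{I\tilde I\}\,\mu_1^2+O(g^8).
$$

At $\delta=2\pi$, Eq. (15) gives

$$
\mu_0=0,\qquad \mu_1=-\frac1{2\pi^2},\qquad \mu_2=-\frac3{8\pi^4}+\frac{i}{4\pi^3}.
$$

At order $g^4$, divide the proportionality relation by $\mu_0$ and let $\delta\to2\pi$. This gives $\{I+\tilde I\}=0$. The relation then applies at order $g^6$, where setting $\delta=2\pi$ gives $\{I\tilde I\}=0$. Dividing what remains by $\mu_0$ and taking the same limit gives $\{I^2+\tilde I^2\}=0$. Consequently,

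$$
0=\{(I-\tilde I)^2\}=\big\langle\chi\tilde\chi^*(I-\tilde I)^2\big\rangle
$$

for every $\Delta L$.

Divide by $\Delta L^2$ and let $\Delta L\to0$. The difference quotient of $I$ converges in mean square, because the pump is bounded and has finite bandwidth. We obtain $\langle I\dot I^2\rangle=0$. Hence $d(I^2)/dt=0$, and $I$ is constant. ∎

The one-photon dips and humps observed in Ref. [5] therefore keep the form of Eq. (1) at any gain when the narrowband pump has phase noise alone. A pulsed pump, or one with intensity noise, requires Eq. (17). The condition on $\delta$ cannot be omitted. If $\delta=0$ across the filter, a product form remains, but its pump factor is the autocorrelation of $(\chi/|\chi|)\sinh 2|\chi|$ and depends on the gain.

In conclusion, the length parameters of temporal multiphoton interference are the loop lengths of the setup. For any feed-forward arrangement of clock-free elements, $E-V+1$ of them suffice. For generic pair networks with an undepleted pump, all are needed when the pump is pulsed, and exactly the path-asymmetry lengths are needed, apart from carrier phases, when it is monochromatic. For these networks, Eq. (7) extends the two-photon interference law to every coincidence order and gain, with an error bound that holds at all path lengths. We have not shown that the gain dependence of this bound is optimal, and minimality for sources of three or more photons remains open.
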